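# Server Selection in the Quantum Internet with Optimal Regret via Critical-Path Runtime Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

A client of the Quantum Internet must choose a remote server without knowing how server processing, classical communication, and entanglement distribution will overlap. Nagai et al. rank servers by the sum $T_{\max}$ of these latencies and observe a mean oracle-normalized regret below 10% in simulations of one workload. We propose $T_{\mathrm{cp}}$, a score that combines the same telemetry with the critical paths of the client's past jobs and needs no calibration or probing. For every deterministic precedence-constrained workflow and every sequence of $D$ candidate sets, we prove that its total regret is at most $2\sqrt3\ln D+19$. Its mean regret over 1,500 decisions is therefore below 3% from a cold start, and no policy can improve on the logarithmic growth. We also determine exactly what telemetry alone can guarantee. The worst-case regret of $T_{\max}$ is 200%, a root-sum-square score attains the deterministic optimum of 100%, and the randomized optimum is $2/3$. When offline runs are available, a table of 631 runs keeps regret below 3.6% on every decision. All results are analytical.

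## I. Introduction

Quantum networks are expected to give clients with modest hardware access to remote quantum processors [1]. Blind computation protocols allow such jobs to remain private [2], [3], and network operating systems have begun to execute them on real nodes [4]. Once several servers can accept a job, the client has to decide which will finish first. The answer depends on the server's speed, its distance, and its entanglement supply, and on how far the resulting delays run in parallel.

Earlier work approaches this question from several directions. At the application layer, Nagai, Kawaguchi, Nishio, and Satoh [5] formulated the selection problem and proposed the additive score $T_{\max}$. We know of no later improvement on their rule. In distributed compilation, Bilgen and Akan [6] showed numerically that Bell-pair counts can misrank runtimes because they ignore dependencies. In optimization, simultaneous approximation seeks one solution that is good for many objectives, chiefly symmetric norms [7], [8]. Runtimes need not be symmetric in the layers. General guarantees for norm-based scalarizations appear in [9].

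Three gaps remain: (i) the known regret figures are empirical and concern one workload, (ii) it is unknown whether $T_{\max}$ makes the best use of telemetry, and (iii) the only calibrated policy studied, Weighted-sum, gives a gain that depends on the regime.

We make three contributions. First, we introduce $T_{\mathrm{cp}}$ and prove that its total regret is $O(\log D)$, with explicit constants and a matching lower bound. Second, we find the optimal deterministic and randomized telemetry-only policies. Their exact regrets show that a single-digit guarantee requires more information than telemetry. Third, we give an offline calibration whose single-digit guarantee holds for every decision in every regime.

We review the existing policies and the tools we borrow (Sec. II) and then define the model and the score (Sec. III). The guarantees for $T_{\mathrm{cp}}$ follow (Sec. IV), and then those for selection without traces (Sec. V). We close with limitations (Sec. VI). Proofs are in the appendices.

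## II. Background

### A. Telemetry-Based Server Selection

In [5], each candidate reports its server time $T_{\mathrm{srv}}$, classical communication time $T_{\mathrm{cc}}$, and entanglement distribution time $T_{\mathrm{ent}}$. Four combined scores are compared: their sum $T_{\max}$, their maximum $T_{\min}$, the sum of their ranks (Rank-sum), and a linear score with weights from a Sobol analysis (Weighted-sum).

The benchmark is a parameter-blind variational quantum eigensolver (PB-VQE), with 1,500 instances for each candidate-set size $M\le100$. The best reported mean regret is about 6% in the Even regime, where all three components lie in $[2.5,25]$ ms per shot, and is attained by Weighted-sum. In the bottleneck-dominated regimes it is about 5% and is attained by $T_{\max}$.

### B. Critical Paths and Cutting Planes

The completion time of a set of tasks with precedence constraints is the length of its longest path [10]. Classical distributed systems recover this critical path from execution logs [11].

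We use each recovered path as a cutting plane in the sense of Kelley [12]. Our analysis counts the decisions on which an optimistic estimate is far off, as in the eluder-dimension method [13]. The count uses the device of adding a point to its normal vector, which comes from Minty [14] and from polytope approximation [15], [16].

## III. Problem Formulation

### A. Workflow and latency components

Write a candidate's telemetry for the whole job as $x=(T_{\mathrm{srv}},T_{\mathrm{cc}},T_{\mathrm{ent}})$, so that $T_{\min}(x)=\|x\|_\infty$ and $T_{\max}(x)=\|x\|_1$. We allow $n$ layers, with $n=3$ unless stated otherwise. Telemetry vectors are nonnegative and nonzero. Zero entries in our examples can be replaced by arbitrarily small positive ones. As in [5], we omit client processing. If it runs in series with the rest, it adds a common constant and only lowers regret.

A *workflow* is a finite directed acyclic graph of tasks. A task $j$ in layer $k$ starts when its predecessors have finished and lasts $\xi_jx_k$. The factors $\xi_j\ge0$ may be random with finite means. The graph and the joint law of the factors are the same for all candidates and are unknown to the client.

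Feedforward dependencies, pipelining across shots, and finite Bell-pair buffers can all be expressed as edges. For example, a buffer of size $b$ makes the generation of pair $j+b$ wait for the consumption of pair $j$.

For a path $P$, let $w^P_k$ be the sum of the factors of its layer-$k$ tasks. The mean runtime is

$$f(x)=\mathbb E\max_P\,w^P\cdot x .$$

We take $x_k$ to be the mean runtime that would result if the other layers were instantaneous, so $f(e_k)=1$ for each unit vector $e_k$. This agrees with the definitions in [5] when messages, and likewise pair generations, occur one after another.

Let $\mathcal F_n$ be the class of functions

$$f(x)=\max_{w\in W}w\cdot x,\qquad \{e_1,\dots,e_n\}\subseteq W\subseteq[0,1]^n,\quad W\text{ compact}.$$

Each such function is convex, monotone, and homogeneous, and it satisfies $T_{\min}\le f\le T_{\max}$. We call a maximizing $w$ a *critical-path vector* at $x$. It obeys

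$$w\in[0,1]^n,\qquad w\cdot x=f(x),\qquad w\cdot y\le f(y)\ \text{ for all }y\ge0. \tag{1}$$

**Lemma 1.** *The mean runtime of every workflow belongs to $\mathcal F_n$. Conversely, every finite $W$ is realized by a deterministic workflow.*

### B. Runtime Predictor

After a job, the client reads its timestamps backward from the last task, always moving to the predecessor that finished last. It adds up the time spent in each layer along this path and divides by that layer's telemetry. We call the result the job's *trace*. For a deterministic workflow, the trace is a critical-path vector.

Let $w_1,\dots,w_{t-1}$ be the traces of the earlier jobs, on whichever servers they ran. At decision $t$, we score a candidate by

$$T^{(t)}_{\mathrm{cp}}(x)=\max\Bigl\{T_{\min}(x),\ \max_{s<t}\,w_s\cdot x\Bigr\}. \tag{2}$$

The score has no tunable parameter. By (1), it never exceeds $f(x)$.

### C. Server Selection Problem

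At decision $t$, the client sees a finite set $X_t$ of telemetry vectors and selects one of them, $x_t$. A score-based policy selects a minimizer of its score, with arbitrary tie-breaking. The oracle-normalized regret is

$$r_t=\frac{f(x_t)}{\min_{x\in X_t}f(x)}-1 .$$

For deterministic workflows this is the metric of [5]. Sec. IV-C also treats an oracle that sees realized jitter. A policy is *telemetry-only* if it observes nothing except the candidate sets.

## IV. Performance Evaluation

### A. Policies and Overhead

Table I compares the policies. The first three rows are the policies of [5]. Every regret entry is proved below.

**Table I.** Information, cost, and regret for three layers.

| Policy | Extra information | Cost per decision | Regret |
|---|---|---|---|
| $T_{\max}$, $T_{\min}$ | none | $O(M)$ | worst case 200% |
| Rank-sum | none | $O(M\log M)$ | unbounded |
| Weighted-sum | offline runs | $O(M)$ | worst case at least 200% |
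| $T_{\mathrm{rss}}$ | none | $O(M)$ | worst case 100% (optimal if deterministic) |
| Minimax lottery | none | one linear program | worst-case mean $2/3$ (optimal) |
| $T_{\mathrm{tab}}$ | 631 offline runs | $O(M)$ | always below 3.6% |
| $T_{\mathrm{cp}}$ | past traces | $O(M)$ per stored trace | mean $O(\log D/D)$ (optimal order) |

**Rationale for $T_{\mathrm{cp}}$.** Because (2) underestimates every runtime, the client can incur regret only by underestimating the server it selects. That job then reveals a path that corrects the score. Convexity limits how often a large correction can occur.

### B. Results

**Theorem 1.** *Let $f\in\mathcal F_3$, and suppose each trace is a critical-path vector at the selected server. For any sequence of candidate sets and any $\epsilon>0$, the $T_{\mathrm{cp}}$ policy has $r_t>\epsilon$ on at most*

$$N(\epsilon)=\frac{2\sqrt3}{\epsilon}+\frac{6}{\sqrt\epsilon}$$

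*decisions. For every $D\ge1$,*

$$\frac1D\sum_{t=1}^D r_t\ \le\ \bar r(D):=\frac{2\sqrt3\ln D+19}{D}. \tag{3}$$

The bounds do not depend on $M$, the size of the workflow, or the distribution of candidates. They therefore cover the Even regime, the bottleneck-dominated regimes, and arbitrary switching among them.

At most 53 decisions ever have regret above 10%. The mean regret is below 10% for $D\ge400$, below **3%** at $D=1{,}500$, and below 0.05% at $D=150{,}000$. The value $D=1{,}500$ is the number of instances behind each data point of [5], whose best reported means are 5–6%.

Storage can be kept bounded. If the client discards each trace whose runtime exceeded its score by at most $0.01\,T_{\min}$, it stores at most 406 vectors, and (3) increases by at most one percentage point.

The rate in (3) cannot be improved.

**Theorem 2.** *There is a constant $c>0$ with the following property. Take any $D\ge4$ and any policy, possibly randomized, that observes telemetry and the runtimes and traces of its own jobs. Then there are a deterministic workflow and $D$ candidate sets, each of size at most $D$, on which the expected total regret is at least $c\ln D$.*

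### C. Robustness to temporal fluctuations

When task durations are random, the trace is an unbiased estimate of a critical-path vector (Appendix A). For a job of $S$ independent consecutive shots with finite variances, its standard deviation decreases as $S^{-1/2}$. Such errors do not accumulate across decisions.

**Proposition 1.** *Suppose each recorded trace is within $\ell_1$ distance $\eta$ of a critical-path vector at the selected server. Then the mean regret of $T_{\mathrm{cp}}$ over $D$ decisions is at most $(1+\eta)(1+\eta+\bar r(D))-1$.*

For $\eta=0.03$ and $D=1{,}500$, this is below 9.2%.

Nagai et al. also compare against an oracle that sees the realized message jitter, and they report about 40% regret for single-shot jobs under severe jitter. Suppose every message lies on the critical path and jitter does not change which path is critical. Candidate $i$ then has realized runtime $T_i=f(x_i)+J_i$, where the total jitters $J_i\ge0$ are independent and identically distributed with finite mean. Selecting $i$ gives mean realized regret $Q_i-1$, where $Q_i=\mathbb E[T_i/\min_lT_l]$.

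**Proposition 2.** *If candidate $i$ has regret $r$ with respect to $f$, then $Q_i\le(1+r)^2\min_jQ_j$.*

A policy that cannot foresee the jitter achieves at best $\min_jQ_j$, even if it knows the workflow. With traces computed from nominal message latencies, Theorem 1 still applies. Thus $T_{\mathrm{cp}}$ approaches this benchmark on average, for any shot count and any jitter strength.

## V. Selection Without Traces

### A. Optimal telemetry-only policies

We now return to the information used by $T_{\max}$. Define the root-sum-square score $T_{\mathrm{rss}}(x)=\|x\|_2$. Worst-case regret means the supremum over all $f\in\mathcal F_n$ and all candidate sets.

**Theorem 3.** *Let $n\ge2$ and $c_n=\sqrt{\lfloor(n+1)^2/4\rfloor}$.*

*(a) The worst-case regret of $T_{\mathrm{rss}}$ is $c_n-1$. No deterministic telemetry-only policy has a smaller one.*

*(b) The worst-case regret of $T_{\max}$ and of $T_{\min}$ is $n-1$. That of Weighted-sum is at least $n-1$, even if its weights are tuned to the true workflow. For $n=3$, that of Rank-sum is unbounded.*

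Since $c_3=2$, squaring the components before adding them halves the worst-case regret at no extra cost. Large failures of $T_{\max}$ occur even within the Even-regime ranges. It prefers $(24,2.5,2.5)$ ms to $(10,10,10)$ ms, which gives 140% regret under full overlap.

A client willing to solve a linear program can be optimal on each individual candidate set $\{x_1,\dots,x_M\}$. We adapt the pairwise comparisons of minimax-regret decision making [17]. Put $u_j=x_j/\|x_j\|_\infty$ and

$$f_v(x)=\max\{w\cdot x:\ w\in[0,1]^n,\ w\cdot v\le1\},\qquad \rho_{ij}=\frac{f_{u_j}(x_i)}{\|x_j\|_\infty}. \tag{4}$$

Each entry is a fractional knapsack problem with $n$ items.

**Theorem 4.** *If candidate $i$ is selected with probability $\pi_i$, the largest expected regret over $f\in\mathcal F_n$ is exactly $\max_j\sum_i\pi_i\rho_{ij}-1$. For $n=3$, the minimax lottery, which minimizes this expression, has expected regret at most $2/3$ on every candidate set. No telemetry-only policy has a smaller worst case.*

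The lower bound persists when the same candidate set is offered repeatedly. Hence no telemetry-only policy has a guarantee like (3).

### B. Offline calibration

If traces are unavailable but $f$ can be evaluated offline, the client can tabulate it. Fix an integer $m\ge1$ and evaluate $f$ at the $3m^2+3m+1$ points of $\{0,1/m,\dots,1\}^3$ whose largest coordinate is 1. Define $T_{\mathrm{tab}}(x)$ as $\|x\|_\infty$ times the bilinear interpolant of these values at $x/\|x\|_\infty$.

**Proposition 3.** *For every $f\in\mathcal F_3$ and every candidate set, the regret of $T_{\mathrm{tab}}$ is at most $1/(2m)$.*

For a deterministic workflow, each evaluation is one simulation run. Thus 127 runs guarantee regret below 8.4%, and 631 runs guarantee regret below 3.6%. By comparison, the Sobol calibration in [5] uses 128 base samples and three inputs, which requires at least 640 runs in the Saltelli design [18]. The table needs no recalibration when the candidate population changes.

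## VI. Conclusion

We have given proved regret guarantees for server selection under unknown overlap. The critical paths of past jobs yield logarithmic total regret without calibration, which is optimal up to a constant. Telemetry alone yields optimal worst-case regrets of 100% without randomization and $2/3$ with it, against 200% for $T_{\max}$. A small offline table gives single-digit regret on every decision.

### Limitations and outlook

We ran no simulations. Our numerical bounds are directly comparable to the means in [5] to the extent that their benchmark is a deterministic workflow in the sense of Sec. III. We have not checked this against their simulator.

The score $T_{\mathrm{cp}}$ uses feedback, which [5] deliberately avoids, and it requires timestamps from the server. The advantage of $T_{\mathrm{rss}}$ is in the worst case only, since $T_{\max}$ has zero regret on a fully serialized workflow.

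All candidates must share one workflow. Server-specific schedulers, load-dependent queues, and restarts caused by memory cutoffs fall outside the model. It remains open whether total runtimes alone, without traces, suffice for logarithmic regret.

## Appendix A. Runtime Functions

**Proof of Lemma 1.** Let $P(x)$ be a longest path at $x$, with ties broken in a fixed order, and put $w(x)=\mathbb E\,w^{P(x)}$. Then $w(x)\cdot x=f(x)$, and $w(x)\cdot y\le f(y)$ for all $y\ge0$. Taking $y=e_k$ shows that $w(x)\in[0,1]^n$. Monotonicity gives $e_k\cdot y=f(y_ke_k)\le f(y)$. We may therefore take $W$ to be the closure of the set of all $w(x)$ and $e_k$. The trace is $w^{P(x)}$, so its mean is the critical-path vector $w(x)$.

Conversely, given a finite $W$, build one chain of $n$ tasks for each $w\in W$, with durations $w_1x_1,\dots,w_nx_n$. Run the chains in parallel. ∎

## Appendix B. Regret of the Critical-Path Score

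We use Oler's inequality [19], [20]. *If a compact convex plane region has area $A$ and perimeter $L$, then any subset with pairwise distances at least 1 has at most $2A/\sqrt3+L/2+1$ points.*

### Proof of Theorem 1

Put $u_t=x_t/\|x_t\|_\infty$ and define the gap

$$\gamma_t=f(u_t)-T_{\mathrm{cp}}^{(t)}(u_t).$$

Since $1\le T_{\mathrm{cp}}^{(t)}(u_t)\le f(u_t)\le3$, we have $0\le\gamma_t\le2$.

*The gap bounds the regret.* If $x^*$ is the oracle's choice, then $T_{\mathrm{cp}}^{(t)}(x_t)\le T_{\mathrm{cp}}^{(t)}(x^*)\le f(x^*)$. By homogeneity,

$$r_t\le\frac{f(u_t)}{T_{\mathrm{cp}}^{(t)}(u_t)}-1\le\gamma_t .$$

*Large gaps give separated points.* Assign each decision $t$ to one layer $k$ with $u_{t,k}=1$. Fix $k$, let a bar denote deletion of coordinate $k$, and set

$$z_t=\bar u_t+\bar w_t\in[0,2]^2 .$$

If $s<t$ are both assigned to $k$, then

$$\gamma_t\le(w_t-w_s)\cdot u_t\le(w_t-w_s)\cdot(u_t-u_s)=(\bar w_t-\bar w_s)\cdot(\bar u_t-\bar u_s)\le\tfrac14\|z_t-z_s\|_2^2 .$$

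The first step uses (2) and $f(u_t)=w_t\cdot u_t$. The second uses $w_t\cdot u_s\le f(u_s)=w_s\cdot u_s$. The third uses $u_{t,k}=u_{s,k}$, and the last is $4a\cdot b\le\|a+b\|_2^2$. Since $w_{t,k}\le1$, we also have

$$\gamma_t\le w_t\cdot u_t-1\le\bar w_t\cdot\bar u_t\le\tfrac14\|z_t\|_2^2 .$$

*Counting.* Consider the points $z_t$ assigned to $k$ with $\gamma_t>\epsilon$, together with the origin. They are pairwise more than $2\sqrt\epsilon$ apart. Dividing lengths by $2\sqrt\epsilon$ places them in a square of side $\epsilon^{-1/2}$. By Oler's inequality, there are at most $2/(\sqrt3\,\epsilon)+2/\sqrt\epsilon$ of them besides the origin. Summing over the three layers gives

$$\#\{t:\gamma_t>\epsilon\}\le N(\epsilon). \tag{5}$$

Finally,

$$\sum_{t=1}^D\gamma_t=\int_0^2\#\{t\le D:\gamma_t>\epsilon\}\,d\epsilon\le2+\int_{2/D}^2N(\epsilon)\,d\epsilon\le2\sqrt3\ln D+12\sqrt2+2, \tag{6}$$

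and $12\sqrt2+2<19$. ∎

If only traces with $\gamma_t>\epsilon_0$ are stored, the same argument proves (5) for all $\epsilon\ge\epsilon_0$. At most $N(\epsilon_0)$ traces are then stored, and (6) increases by at most $D\epsilon_0$. Taking $\epsilon_0=0.01$ gives the storage claim in Sec. IV-B.

### Proof of Proposition 1

Let $\hat T$ be the score built from the recorded traces. Define $T_{\mathrm{cp}}^{(t)}$ and $\gamma_t$ from the corresponding exact vectors. Inequalities (5) and (6) did not use how $x_t$ was selected, so they still hold.

We have $|\hat T(x)-T_{\mathrm{cp}}^{(t)}(x)|\le\eta\|x\|_\infty$. Hence $\hat T\le(1+\eta)f$ and $f(u_t)\le\hat T(u_t)+\eta+\gamma_t$. Since $\hat T(x_t)\le\hat T(x^*)$ and $\hat T(u_t)\ge1$,

$$1+r_t\le(1+\eta)\frac{f(u_t)}{\hat T(u_t)}\le(1+\eta)(1+\eta+\gamma_t).$$

Averaging and applying (6) completes the proof. ∎

### Proof of Proposition 2

Write $f_i=f(x_i)$, and let $j$ minimize it, so that $f_i=(1+r)f_j$. We may assume $i\ne j$. Condition on the other runtimes and on the unordered pair $\{J_i,J_j\}=\{a,b\}$, with $a\le b$.

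There are two equally likely assignments: $(J_j,J_i)=(a,b)$ and $(J_j,J_i)=(b,a)$. Let $\mu$ and $\mu'$ be the respective oracle runtimes. Then $\mu\le\mu'\le(1+r)\mu$.

With $\Delta=f_i-f_j\ge0$, the conditional mean of $(T_i-T_j)/\min_lT_l$ is

$$\frac12\left(\frac{\Delta+b-a}{\mu}+\frac{\Delta-b+a}{\mu'}\right)\ge0 .$$

This holds for every $i$, so $Q_j=\min_lQ_l$. Moreover, $T_i$ in either assignment is at most $1+r$ times $T_j$ in the other, and the denominators differ by a factor of at most $1+r$. Hence $Q_i\le(1+r)^2Q_j$. ∎

## Appendix C. Lower Bound with Traces

**Proof of Theorem 2.** Let $\Sigma$ be the set of unit vectors in $\mathbb R^3$ with all coordinates in $[1/2,3/4]$. It has positive area $|\Sigma|$. Fix $\theta\in(0,1/2)$ with $2\pi\theta^2<|\Sigma|$. Put $\theta_\ell=2^{-\ell}\theta$ for $\ell=1,\dots,L$, where $L=\lfloor\log_4D\rfloor$.

*Candidates.* For $\ell=1,\dots,L$ in turn, choose a set $V_\ell\subset\Sigma$ of $4^\ell$ points, and then draw a hidden point $v_\ell$ uniformly from $V_\ell$. Choose the points of $V_\ell$ one at a time so that each lies

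- at angle more than $\theta_\ell$ from every point chosen so far, and
- at angle more than $\theta_j$ from $v_j$ for each $j<\ell$.

A cap of angular radius $\alpha$ has area at most $\pi\alpha^2$. The excluded area is thus at most $\frac43 4^\ell\pi\theta_\ell^2+\frac13\pi\theta^2<|\Sigma|$, so the choice is possible. By construction, every candidate $v\ne v_\ell$, from any of the sets, satisfies $v\cdot v_\ell<\cos\theta_\ell$.

*Workflow.* Let $W$ consist of the $e_k$, all non-hidden candidates, and the vectors $v_\ell\cos\theta_\ell$. By Lemma 1, it defines a deterministic workflow. A non-hidden candidate $v$ has runtime 1 and unique critical-path vector $v$. Since $\cos\theta_\ell>3/4$, the hidden candidate $v_\ell$ has runtime $\cos\theta_\ell$ and unique critical-path vector $v_\ell\cos\theta_\ell$.

*Regret.* In phase $\ell$, offer $V_\ell$ for $4^\ell/2$ consecutive decisions. The phases use at most $D$ decisions, and any remaining ones offer a single candidate.

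Condition on the earlier phases and on the policy's random choices. Until the policy selects $v_\ell$, its observations do not depend on which point is hidden. It therefore misses $v_\ell$ throughout the phase with probability at least $1/2$.

In that event, each decision has regret $\sec\theta_\ell-1\ge\theta_\ell^2/2$, and the phase has total regret at least $\theta^2/4$. The expected total regret is at least $L\theta^2/8$. Some realization of the construction attains this bound. ∎

## Appendix D. Policies Without Traces

### Proof of Theorem 3

*Upper bound in (a).* Suppose $\|x\|_2\le\|y\|_2$, and rescale so that $f(y)=1$. Then $y\in[0,1]^n$. A critical-path vector $w$ at $x$ satisfies $w\cdot y\le1$ and

$$f(x)=w\cdot x\le\|w\|_2\|y\|_2 .$$

It suffices to bound the right side by $c_n$. By convexity, we may take $w$ to be a vertex of $\{w\in[0,1]^n:w\cdot y\le1\}$. Such a vertex has $j$ coordinates equal to 1, at most one further nonzero coordinate $\tau\in[0,1)$, and zeros elsewhere.

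Summing $(1-w_k)(1-y_k)\ge0$ over $k$ gives $\|y\|_2^2\le\|y\|_1\le n+1-j-\tau$. Therefore

$$\|w\|_2^2\|y\|_2^2\le(j+\tau^2)(n+1-j-\tau)\le(j+\tau)(n+1-j-\tau).$$

The last product is at most $c_n^2$ if $n$ is odd, or if $n=2h$ and $j\ne h$. If $n=2h$ and $j=h$, the middle product equals $h(h+1)-\tau(1-\tau)(h-\tau)$, which is at most $c_n^2$.

*Lower bound in (a).* Offer the candidates $x_A=\mathbf 1_A/\sqrt{|A|}$ for all sets of layers $A$ of size $\lfloor(n+1)/2\rfloor$ or $\lceil(n+1)/2\rceil$. Suppose the policy selects $x_A$. Take

$$f(x)=\max\Bigl\{\|x\|_\infty,\sum_{k\in A}x_k\Bigr\},$$

and let $B$ be the complement of $A$ together with one element of $A$. Then $|B|=n+1-|A|$, so $x_B$ is a candidate, and $f(x_A)/f(x_B)=\sqrt{|A||B|}=c_n$.

*Part (b).* The upper bounds follow from $T_{\min}\le f\le T_{\max}\le nT_{\min}$. For the lower bounds, let $\delta>0$ tend to zero.

- Given nonnegative weights, not all zero, let $k$ have the smallest weight. Weighted-sum prefers $(n-\delta)e_k$ to $\mathbf 1$. Under $f=T_{\min}$, the runtime ratio is $n-\delta$. Equal weights give $T_{\max}$.
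- The score $T_{\min}$ prefers $\mathbf 1$ to $(1+\delta)e_1$. Under $f=T_{\max}$, the ratio is $n/(1+\delta)$.
- Rank-sum prefers $(1,1,1/\delta)$ to $(2,2,2)$. The ratio is at least $1/(6\delta)$. ∎

### Proof of Theorem 4

*Exact regret.* Let $\|v\|_\infty=1$. Then $f_v\in\mathcal F_n$ and $f_v(v)=1$. Take any $f\in\mathcal F_n$ and a critical-path vector $w$ at $x$. Since $f(v)\ge1$ and $w\cdot v\le f(v)$, the vector $w/f(v)$ is feasible in (4). Thus $f(x)/f(v)\le f_v(x)$.

It follows that $f(x_i)/f(x_j)\le\rho_{ij}$, with equality for all $i$ at once when $f=f_{u_j}$. Averaging over $i$ and maximizing over $j$ proves the formula.

*Reduction to independent draws.* Let $V=\min_\pi\max_j\sum_i\pi_i\rho_{ij}$. By the minimax theorem, some distribution $q$ satisfies $\sum_jq_j\rho_{ij}\ge V$ for all $i$.

Put $a_j=\|x_j\|_\infty$ and $Z=\sum_jq_j/a_j$. Draw $u$ and $v$ independently, each equal to $u_j$ with probability $q_j/(Za_j)$. Define $G(u)=\mathbb E_vf_v(u)$. Then $a_iZ\,G(u_i)=\sum_jq_j\rho_{ij}\ge V$, so the Cauchy–Schwarz inequality gives

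$$\mathbb E\,G(u)\ge\frac{V}{Z^2}\sum_i\frac{q_i}{a_i^2}\ge V .$$

*Upper bound for $n=3$.* For $\lambda\ge0$, write $w\cdot u=\lambda\,w\cdot v+w\cdot(u-\lambda v)$. Since $v\in[0,1]^3$,

$$f_v(u)\le\lambda+\sum_k(u_k-\lambda v_k)_+\le\lambda+\sum_k\bigl(u_k-v_k\min\{u_k,\lambda\}\bigr).$$

Let $p=\mathbb Eu=\mathbb Ev$ and $\delta=1-\max_kp_k$. Let $k^*$ index a coordinate of $u$ equal to 1, and take $\lambda$ to be the larger of the other two coordinates. Averaging over $v$ gives

$$G(u)\le1+\sum_ku_k(1-p_k)-(1-\lambda)(1-p_{k^*}).$$

Now $1-p_{k^*}\ge\delta\ge0$ and $1-\lambda\ge\max\{0,2-\|u\|_1\}$. Average over $u$ and relabel the layers so that $p_1=1-\delta$. We obtain

$$\begin{aligned}
V-1&\le\sum_kp_k(1-p_k)-\delta\Bigl(2-\sum_kp_k\Bigr)\\
&=-2\delta^2+\sum_{k=2}^3p_k(1+\delta-p_k)\\
&\le-2\delta^2+\tfrac12(1+\delta)^2=\tfrac23-\tfrac32\bigl(\delta-\tfrac13\bigr)^2\le\tfrac23 .
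\end{aligned}$$

*Lower bound for $n=3$.* Offer the three candidates $\mathbf 1-e_k$. One of them is selected with probability at most $1/3$. For that $k$, take $f(x)=x_k+\max_{l\ne k}x_l$. This candidate has runtime 1 and the other two have runtime 2, so the expected regret is at least $2/3$. The same argument applies to average selection probabilities over repeated decisions. ∎

### Proof of Proposition 3

Let $u=x/\|x\|_\infty$. Round its coordinates independently to adjacent multiples of $1/m$, obtaining $U$ with $\mathbb EU=u$. The interpolant equals $\mathbb Ef(U)$, which is at least $f(u)$ by convexity.

Since $W\subseteq[0,1]^3$, we have $f(U)\le f(u)+\sum_k(U_k-u_k)_+$. The largest coordinate is not rounded, and each of the other two contributes at most $1/(4m)$ in expectation. As $f(u)\ge1$,

$$f\le T_{\mathrm{tab}}\le\Bigl(1+\frac1{2m}\Bigr)f .$$

A minimizer of $T_{\mathrm{tab}}$ therefore has regret at most $1/(2m)$. ∎
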